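\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
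\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Newton polytopes and tensor products]{Newton polytopes of $q$-characters\\ and composition factors of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a fixed dilation, the composition factors of tensor products of powers of arbitrary finite-dimensional modules for an untwisted quantum affine algebra. The simple module $L(km)$ occurs in $V^{\otimes k}$ for some $k\ge 1$ if and only if the Newton polytope of the $q$-character of $L(m)$ is contained in that of $V$. We deduce that the monoid recording the composition factors is finitely generated. The same finiteness follows for products of dual canonical basis vectors in simply-laced type, and for parabolic induction for $p$-adic general linear groups.
\end{abstract}
\maketitle

\section*{Introduction}

Which simple modules occur in a tensor product? For a complex simple Lie algebra the question has a good answer once highest weights may be dilated. The triples $(\lambda,\mu,\nu)$ with $V(\nu)\subset V(\lambda)\otimes V(\mu)$ form a finitely generated monoid, by a theorem of Brion and Knop (see \cite{El}). In type $A$ the description of its cone is Horn's problem, solved in \cite{Kl}, \cite{KT}. For tensor powers the answer is simpler: $V(k\lambda)$ occurs in $V^{\otimes k}$ for some $k\geq 1$ exactly when the weight polytope of $V(\lambda)$ lies in that of $V$.

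Much less is known for the category $\cF$ of finite-dimensional modules for a quantum affine algebra. Brito and Chari \cite{BC} found the composition factors of a product of two prime modules in the Hernandez--Leclerc subcategories of type $A$ attached to height functions. These subcategories have finitely many primes. In the larger subcategories of \cite{HL1}, cluster monomials are classes of real simple modules \cite{KKOP}, and the product of a real simple module with any simple module has simple head and socle \cite{KKKO}. These results do not describe the remaining composition factors, nor the products of the imaginary modules discovered by Leclerc \cite{Le}. Nakajima's algorithm \cite{Na} computes any one product in simply-laced type, but gives no description of the set of answers. The parallel problem for $p$-adic groups is discussed in \cite{LM}.

In this paper we prove that the classical answer for tensor powers holds in $\cF$, with the weight polytope replaced by the Newton polytope of the $q$-character. There is no restriction on the untwisted type or on the modules, and the boundary of the polytope is included. The condition amounts to finitely many explicit linear inequalities. It follows that for any $V_1,\dots,V_r$ the composition factors of the modules $V_1^{\otimes n_1}\otimes\cdots\otimes V_r^{\otimes n_r}$ are indexed by a finitely generated monoid.

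The closest earlier work concerns theta functions on cluster varieties. Cheung, Magee, Mandel and Muller \cite{CMMM} proved that these satisfy valuative independence, homogeneity and reciprocity. Fr\'ias-Medina and Magee \cite{FMM} built on this a convexity theory for their products. Fei \cite{Fei} studied reciprocity for generic bases. Proposition \ref{faces} and Proposition \ref{products}(i) below are the counterparts of these three properties for simple modules. They cannot by themselves give our theorem. For example, the powers of $y+y^{-1}$ and the irreducible characters of $SL_2$ are two positive bases of one ring, with the same Newton polytopes, and the theorem holds only for the second. Newton polytopes of $q$-characters are used in \cite{HKLP} to construct prime modules, and the monomials of extremal weight are studied in \cite{FH}, \cite{Ne}.

The proof is an induction over faces. Suppose that some composition factor has a polytope which fails to contain that of $L(m)$ in its interior, after rescaling. By mixing this factor with $V$ we make the two polytopes touch, and we pass to the face where they do. To find such a factor we use a skew-symmetric form on $\ell$-weights. Where the form does not vanish, it controls the poles of the Drinfeld coproduct, and these poles force the factor to exist. Where it vanishes, we show that the polytopes are orbit polytopes of a finite reflection group. We then finish with an analog of the Parthasarathy--Ranga Rao--Varadarajan component \cite{PRV}.

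Section \ref{main} contains the main theorem and reduces it to Propositions \ref{faces}, \ref{products} and \ref{central}. The first is proved in Section \ref{secfaces} and the second in Section \ref{secdrinfeld}. Section \ref{seccentral} studies faces on which the form vanishes, and Section \ref{secweyl} proves the third proposition.

\section{The main results}\label{main}

We write $\Z_+$ for the set of non-negative integers and $\conv$ for convex hull. Fix $q\in\C^\times$ which is not a root of unity.

\subsection{The category $\cF$}\label{cat}
Let $\mathfrak g$ be a complex simple Lie algebra with set of nodes $I$ and symmetrized Cartan matrix $(b_{ij})$, and put $q_i=q^{b_{ii}/2}$. Let $U$ be its quantum loop algebra, with Drinfeld generators $x^\pm_{i,r}$, $h_{i,r}$, $k_i^{\pm1}$. Let $\cF$ be the category of finite-dimensional $U$-modules of type $1$.

We write $\ell$-weights additively. Thus $\cP$ is the free abelian group on symbols $\omega_{i,a}$, with $i\in I$ and $a\in\C^\times$, and $\cP^+$ is the monoid they generate. The coordinates of $\nu\in\cP$ are denoted $\nu_{i,a}$. The simple $\ell$-roots $\alpha_{i,a}\in\cP$ are linearly independent, and they generate a group $\cQ$ and a monoid $\cQ^+$. In \cite{FR}, $\omega_{i,a}$ and $\alpha_{i,a}$ are written $Y_{i,a}$ and $A_{i,a}$. Let $\Ht$ be the height of the underlying weight, so that $\Ht\alpha_{i,a}=1$.

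We use the following facts from \cite{CP}, \cite{FR}, \cite{FM}. An object $M$ of $\cF$ is the direct sum of its generalized $\ell$-weight spaces $M_\nu$, $\nu\in\cP$. The $q$-character $\chi(M)=\sum\dim M_\nu\,\mathrm e^\nu$ is an injective homomorphism on the Grothendieck ring. The simple objects $L(m)$ are indexed by $m\in\cP^+$. The $\ell$-weights of $L(m)$ lie in $m-\cQ^+$, and the lowest one, $m^\circ$, is additive in $m$.

For $M\ne0$ set
\[
\Pi(M)=\conv\{\nu: M_\nu\ne0\}\subset\cP_\R,\qquad \Pi(m)=\Pi(L(m)).
\]
Then $\Pi(M\otimes M')=\Pi(M)+\Pi(M')$. Define a bilinear pairing of $\cP_\R$ with $\cQ_\R$ by
\[
\la\nu,\alpha_{i,a}\ra=\nu_{i,aq_i^{-1}}-\nu_{i,aq_i}.
\]
It is skew-symmetric on $\cQ_\R$, since $\la\alpha_{j,c},\alpha_{i,a}\ra=\delta_{a,cq^{b_{ij}}}-\delta_{a,cq^{-b_{ij}}}$.

\subsection{Main Theorem}\label{statement}
Fix non-zero objects $V_1,\dots,V_r$ of $\cF$. For $\bn\in\Z_+^r$ put $V^{\bn}=V_1^{\otimes n_1}\otimes\cdots\otimes V_r^{\otimes n_r}$, and define subsets of $\Z_+^r\times\cP^+$ by
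\begin{align*}
\Gamma&=\{(\bn,m): L(m)\text{ is a composition factor of }V^{\bn}\},\\
\overline\Gamma&=\{(\bn,m):\Pi(m)\subset n_1\Pi(V_1)+\cdots+n_r\Pi(V_r)\}.
\end{align*}
Clearly $\Gamma$ is a monoid contained in $\overline\Gamma$.

\begin{thm}\label{mainthm}\hfill
\begin{enumerate}
\item[(i)] The set $\overline\Gamma$ consists of the lattice points of a rational polyhedral cone.
\item[(ii)] There is an integer $k\ge1$ such that $k\overline\Gamma\subset\Gamma$.
\item[(iii)] The monoid $\Gamma$ is finitely generated.
\end{enumerate}
\end{thm}

Inequalities defining the cone are given in \eqref{ineq}.

\begin{cor} Let $V\ne0$ be an object of $\cF$.
\begin{enumerate}
\item[(a)] The trivial module is a composition factor of a positive tensor power of $V$ iff $0\in\Pi(V)$.
\item[(b)] If $L(m_1),\dots,L(m_r)$ are real, then $L(km)$ occurs in $L(km_1)\otimes\cdots\otimes L(km_r)$ for some $k\ge1$ iff $\Pi(m)\subset\Pi(m_1)+\cdots+\Pi(m_r)$.
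\item[(c)] The number of non-isomorphic composition factors of $V^{\otimes n}$ is a quasi-polynomial in $n$ for large $n$.
\item[(d)] The monoidal Serre subcategory generated by $V$ has a finitely generated Grothendieck ring.
\item[(e)] Let $b_1,\dots,b_r$ be dual canonical basis vectors of $\C[N]$ in simply-laced type. Use Lusztig parameters for a reduced word adapted to a quiver. The pairs $(\bn,\mathbf c)$ such that the vector with parameter $\mathbf c$ occurs in $\prod b_i^{n_i}$ form a finitely generated monoid. The same holds for the multisegments of the subquotients of $\sigma_1^{\times n_1}\times\cdots\times\sigma_r^{\times n_r}$, where the $\sigma_i$ are irreducible complex representations of $p$-adic general linear groups supported on one cuspidal line.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary]
Part (a) is the case $m=0$ of (ii). Part (b) follows from (ii) because all tensor powers of a real module are simple \cite{H10}. Part (c) follows from (iii) and the Hilbert--Serre theorem. For (d), the classes indexed by generators of $\Gamma$ generate the ring, by induction on $\Ht m$. By \cite{HL2}, $\C[N]$ is the complexified Grothendieck ring of a monoidal subcategory of $\cF$, with the simple modules corresponding to the dual canonical basis and the $m_{i,a}$ to Lusztig parameters. In type $A$ the same based ring describes the representations supported in a finite interval of a cuspidal line; see \cite{LNT}. This gives (e).
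\end{proof}

\begin{rem}
The condition is stronger than $m\in\Pi(V)$. For $\mathfrak{sl}_2$, omitting the node, take $m'=2\omega_1+\omega_{q^2}$. The $\ell$-weights of $V=L(m')$ form the set $m'-\{0,\alpha_{q^3},\alpha_{q^3}+\alpha_q\}-\{0,\alpha_q\}$. They include $\omega_1=m'-\alpha_q$, but the other $\ell$-weight $m'-2\alpha_q$ of $L(\omega_1)$ is not in $\Pi(V)$.

We obtain no bound for $k$. For imaginary $L(m_i)$ the theorem concerns the powers $L(m_i)^{\otimes k}$ and not the smaller modules $L(km_i)$.
\end{rem}

\subsection{}\label{faces}
The proof rests on three propositions. The first is a highest weight theory for faces. A \emph{direction} is a homomorphism $\pi$ from $\cP$ to a totally ordered abelian group. For $M\ne0$ let $M_\pi$ be the sum of the non-zero spaces $M_\nu$ on which $\pi(\nu)$ is largest. Let $F(M)=F_\pi(M)$ be the convex hull of these $\nu$. A \emph{$\pi$-factor} of $M$ is a composition factor which contributes to $M_\pi$.

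\begin{prop} Let $L$ be simple and let $\pi$ be a direction.
\begin{enumerate}
\item[(i)] There are $\ell$-weights $\tp L$ and $\bt L$ of $L_\pi$, each of multiplicity one, such that all $\ell$-weights of $L_\pi$ lie in $(\tp L-\cQ^+)\cap(\bt L+\cQ^+)$.
\item[(ii)] Given $\pi$, each of $\tp L$ and $\bt L$ determines $L$.
\item[(iii)] We have $\Pi(km)=k\Pi(m)$ for all $m\in\cP^+$ and $k\ge1$.
\end{enumerate}
\end{prop}

It follows that if $B$ and $V$ are simple, then $\tp B+\tp V$ is the top of a $\pi$-factor of $B\otimes V$. Moreover $L(km)$ is the $\pi$-factor of $L(m)^{\otimes k}$ with top $k\tp L(m)$. The same holds for bottoms.

\subsection{}\label{products}
The second proposition concerns a pair of simple modules.

\begin{prop} Fix a direction $\pi$ and simple modules $B,V$. Put $\mu=\tp B$ and $\nu^\circ=\bt V$.
\begin{enumerate}
\item[(i)] We have
$\ \max_{\nu\in F(V)}\la\mu,\nu-\nu^\circ\ra=\max_{\beta\in F(B)}\la\nu^\circ,\mu-\beta\ra$.
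\item[(ii)] There is a constant $\kappa_V$, independent of $B$, with the following property. For each $\ell$-weight $\nu$ of $V_\pi$ there is an $\ell$-weight $\nu'$ of $V_\pi$ such that $\la\mu,\nu'-\nu\ra\ge-\kappa_V$ and $\mu+\nu'$ is the top of a $\pi$-factor of $B\otimes V$.
\item[(iii)] If $L$ is simple and $F(L)=\{\mu+\nu^\circ\}$, then $L$ is a composition factor of $B\otimes V$.
\end{enumerate}
\end{prop}

\subsection{}\label{central}
For the third proposition we keep track of the exponents $\bn$. A \emph{marked module} is a pair $b=(\bn,L(m))$ with $0\ne\bn\in\Z_+^r$. Its \emph{weights} are the pairs $(\bn,\nu)$ with $L(m)_\nu\neq0$, its \emph{level} is $\sum n_i$, and its \emph{powers} are the marked modules $(k\bn,L(km))$, $k\geq 1$. Markings add under tensor products and are ignored by the pairing. We regard $F(b)$, $\tp b$ and $\bt b$ as lying in $\R^r\oplus\cP_\R$, and write $\bar F(b)$ for $F(b)$ divided by the level.

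Let $\Sigma$ be the set of marked modules indexed by $\Gamma\setminus\{0\}$. Their weights span a finite-dimensional space $X$. Directions will now be defined on $\Z^r\oplus\cP$. We write $\Lambda$ for the real span of $X\cap\ker\pi$, and we always assume that $\Lambda\subset\cQ_\R$. A direction is \emph{rational} if it takes values in some $\Q^d$, ordered lexicographically. For a linear form $h$, the direction $(\pi,h)$ is ordered first by $\pi$ and then by $h$.

A subset $\cS\subset\Sigma$ is \emph{closed} if it contains the $\pi$-factors of $b\otimes b'$ for all $b,b'\in\cS$. Its tops then form a semigroup. The $\pi$-factors of the positive tensor powers of one element $b$ form a closed set $\cS(b)$. We say that $b$ is \emph{central} if $\la\tp b,\Lambda\ra=0$, and that $\cS$ is central if all its elements are.

\begin{prop} Let $\pi$ be rational with $\Lambda\ne0$, and let $b\in\Sigma$. Assume that $\cS(b)$ is central, and that $F(b')$ has dimension $\dim\Lambda$ for every $b'\in\cS(b)$. Then there is a point $z\in X$ such that:
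\begin{enumerate}
\item[(i)] every neighborhood of $z$ contains $\bar F(b')$ for some $b'\in\cS(b)$;
\item[(ii)] $\tp b'+\bt b''$ is a positive multiple of $z$ for some $b',b''\in\cS(b)$.
\end{enumerate}
\end{prop}

For the remainder of this section we assume the three propositions and deduce Theorem \ref{mainthm}.

\subsection{The cone}
If $(\bn,m)\in\overline\Gamma$, then $m$ involves only a fixed finite set of the $\omega_{i,a}$. For all $m$ supported on this set, $L(m)$ is a subquotient of a product of the corresponding fundamental modules. So its $\ell$-weights lie in a fixed finite-dimensional space, and their differences involve a fixed finite set $S$ of simple $\ell$-roots. The inclusion defining $\overline\Gamma$ is therefore tested by finitely many integral linear forms $\lambda$, independent of $(\bn,m)$.

For each $\lambda$ there is $a_\lambda\in\cP^+$ with $\la a_\lambda,\alpha\ra=\lambda(\alpha)$ for all $\alpha\in S$. Indeed, a long string $\omega_{i,aq_i^{\mp1}}+\omega_{i,aq_i^{\mp3}}+\cdots$ pairs to $\pm1$ with $\alpha_{i,a}$ and to zero with the rest of $S$. Apply Proposition \ref{products}(i) with $\pi=0$, $B=L(a_\lambda)$ and $V=L(m)$. The test given by $\lambda$ becomes
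\begin{equation}\label{ineq}
\lambda(m^\circ)+\la m^\circ,a_\lambda-\beta\ra\le\sum_{j=1}^rn_j\max_{\Pi(V_j)}\lambda\qquad\text{for all $\ell$-weights $\beta$ of }L(a_\lambda).
\end{equation}
These inequalities are linear in $(\bn,m)$, which proves part (i) of the theorem.

\subsection{The induction}\label{induction}
We shall prove the following statement by induction on $\dim\Lambda$.
\begin{itemize}
\item[$(*)$] \emph{Let $\pi$ be rational and let $L$ be a marked module. If $F(L)$ lies in the convex cone generated by the faces $F(b)$, $b\in\Sigma$, then some power of $L$ lies in $\Sigma$.}
\end{itemize}

This implies the rest of the theorem. Choose $\pi$ with $\Lambda=X\cap\cQ_\R$, so that the face of a marked module with weights in $X$ is its whole polytope. By $(*)$, every element of $\overline\Gamma$ has a positive multiple in $\Gamma$. The monoid $\overline\Gamma$ is finitely generated by Gordan's lemma, and (ii) follows. Then $\C[\Gamma]$ is a submodule of the finite $\C[k\overline\Gamma]$-module $\C[\overline\Gamma]$, which gives (iii).

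We begin the proof of $(*)$. Let $\Sigma_L$ be the set of $b\in\Sigma$ such that $\bar F(b)$ lies in the same coset of $\Lambda$ as $\bar F(L)$. Interiors and boundaries of polytopes are taken in this coset. A vertex of $F(L)$ is a positive rational combination of vertices of faces $F(b)$, $b\in\Sigma$. Hence a multiple of it is a weight in the face of a tensor product of elements of $\Sigma$. So
\[
\bar F(L)\subset P:=\conv\big(\bar F(b_1)\cup\cdots\cup\bar F(b_l)\big)\quad\text{for some } b_1,\dots,b_l\in\Sigma_L.
\]
If $\Lambda=0$, then $L$ and $b_1$ have a common power by Proposition \ref{faces}. Assume that $\Lambda\neq0$.

Suppose that $\bar F(L)$ meets the boundary of $P$. Choose a rational linear form $\lambda$, non-zero on $\Lambda$, which has the same maximum on both sets. The hypothesis of $(*)$ then holds for $(\pi,\lambda)$, and induction applies.

Suppose next that $\bar F(L)$ is not in the interior of $\bar F(b)$ for some $b\in\Sigma_L$. Take the largest $t\in[0,1]$ with $\bar F(L)\subset(1-t)P+t\bar F(b)$. Then $t$ is rational, and $\bar F(L)$ meets the boundary of this polytope. The polytope is the convex hull of the sets $\bar F(b')$, where $b'$ runs over the $\pi$-factors of suitable products $b_j^{\otimes c_j}\otimes b^{\otimes d_j}$. So we are in the previous case. We may therefore assume that
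\begin{equation}\label{inside}
\bar F(L)\text{ lies in the interior of }\bar F(b)\text{ for every }b\in\Sigma_L.
\end{equation}

\subsection{Existence of a central factor}\label{findcentral}
Fix $V\in\Sigma_L$ and put $E=\Lambda+\R\tp V$. Since $\Lambda$ is a hyperplane in $E$, the pairing on $E\times\Lambda$ extends uniquely to a skew-symmetric form on $E$. For marked modules $b,b'$ with faces in $E$, Proposition \ref{products}(i) reads
\begin{equation}\label{recip}
\max_{\nu\in F(b')}\la\tp b,\nu\ra=\max_{\beta\in F(b)}\la\beta,\bt b'\ra.
\end{equation}
Let $\bar E$ be the quotient of $E$ by the radical of the form. For $b\in\cS(V)$ let $x(b)\in\bar E$ be the image of $\tp b$. Thus $x(b)=0$ iff $b$ is central. Let $D\subset\bar E$ be the closed convex cone generated by the $x(b)$. We have
\begin{equation}\label{zero}
x\in D,\quad\la x,F(V)\ra\le0\quad\Longrightarrow\quad x=0.
\end{equation}
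Indeed, by \eqref{inside} each $F(b)$ contains a positive multiple of $\bt L$. So \eqref{recip} gives $\max_{F(L)}\la x(b),\cdot\,\ra\ge0$. As the $x(b)$ form a semigroup, the same inequality holds on $D$. But if $x\ne0$ and $\la x,F(V)\ra\le0$, then $\la x,\cdot\,\ra$ is negative on $F(L)$, again by \eqref{inside}.

\begin{lem} There is $b\in\cS(V)$ such that $\cS(b)$ is central.
\end{lem}

\begin{proof}
Suppose that no $x(b)$ is zero. These vectors are rational and form a semigroup, so $D$ is not a linear subspace. Hence neither is $D'=\{x:\la x,D\ra\le0\}$. We claim that $D\cap D'\ne0$. Otherwise, taking polar cones gives $D-D'=\bar E$. Choose $y\in D'$ with $-y\notin D'$, and write $y=d-y'$ with $d\in D$, $y'\in D'$. Then $d=y+y'\in D\cap D'$, so $-y=y'$, a contradiction.

Take $0\ne x\in D\cap D'$. By \eqref{zero}, the number $2\eta=\max_{F(V)}\la x,\cdot\,\ra$ is positive. Choose $b_k\in\cS(V)$ and $r_k\to\infty$ with $x(b_k)/r_k\to x$. Start from $b_k$ and apply Proposition \ref{products}(ii) repeatedly, each time tensoring with $V$. Each step adds to the current top $\mu$ a weight $\nu'\in F(V)$ which maximizes $\la\mu,\cdot\,\ra$ to within $\kappa_V$. There is $\delta>0$ such that, for large $k$, the image of $\mu/r_k$ stays so close to $x$ during the first $\lfloor\delta r_k\rfloor$ steps that $\la x,\nu'\ra\ge\eta$ at each of them. The resulting element $b_k'\in\cS(V)$ satisfies
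\[
\la x,x(b'_k)\ra/r_k\ge\delta\eta+o(1).
\]
This contradicts $x\in D'$. So some $b\in\cS(V)$ is central.

If $b'\in\cS(b)$, then $\bar F(b')\subset\bar F(b)$. Applying \eqref{recip} to $(b,V)$ and to $(b',V)$ gives $\la\tp b',F(V)\ra\le0$. So $b'$ is central by \eqref{zero}.
\end{proof}

\subsection{End of the proof}
By \eqref{inside} and Lemma \ref{findcentral}, Proposition \ref{central} applies to $b$. Its first part and \eqref{inside} show that $\bar F(L)=\{z\}$. Replace $b'$ and $b''$ in its second part by their $k$-th powers for a suitable $k$. Then $\{\tp b'+\bt b''\}$ is the face of a power of $L$. By Proposition \ref{products}(iii) this power lies in $\Sigma$. This proves $(*)$ and Theorem \ref{mainthm}.\qed

\section{Faces of $q$-characters and proof of Proposition \ref{faces}}\label{secfaces}

\subsection{Root operators}\label{operators}
Let $R$ be $\C$ or $\cO=\C[[s]]$. Let $M$ be a $U\otimes R$-module which is finitely generated over $R$, and whose reduction modulo the maximal ideal lies in $\cF$. Let $\cA$ be the image of $U\otimes R$ in $\End_R(M)$, and let $\cA^0$ be the $R$-subalgebra generated by the $h_{i,r}$ and $k_i^{\pm1}$. It is a finite product of local rings. Its primitive idempotents $p_\nu$ give a decomposition $M=\bigoplus_{\nu\in\cP}M_\nu$, and $M_\pi$ is defined as before.

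For $g=\sum g_r\zeta^r\in R[\zeta^{\pm1}]$ put $x_i^\pm(g)=\sum g_rx^\pm_{i,r}\in\cA$. The commutator with $h_{j,r}$ multiplies $g$ by $\pm[rb_{ij}]_q\zeta^r/r$. So these operators form a cyclic $R[\zeta^{\pm1}]$-module, finite over $R$. It is the direct sum of its localizations at finitely many points $a\in\C^\times$. For $\alpha=\alpha_{i,a}$ we denote the summand at $a$ by
\[
X^\pm_\alpha=\{x^\pm_\alpha(g):g\in R[[t]]\},\qquad t=\zeta/a-1.
\]
Its elements will be called \emph{root operators}; compare \cite{Yo}. The Drinfeld relations give
\begin{equation}\label{relations}
X^\pm_\alpha M_\nu\subset M_{\nu\pm\alpha},\qquad\cA^0X^\pm_\alpha=X^\pm_\alpha\cA^0,\qquad[X^+_\alpha,X^-_\beta]\subset\delta_{\alpha,\beta}\,\cA^0.
\end{equation}
For the last inclusion, note that the commutator lies in $\cA^0$ and shifts $\ell$-weights by $\alpha-\beta$.

\subsection{}\label{straighten}
A \emph{word} is a product of root operators. It is \emph{raising} if all its letters lie in the $X^+_\alpha$, and \emph{lowering} if they all lie in the $X^-_\alpha$. Let $p$ be the projection onto $M_\pi$ and put $\cA_\pi=p\cA p$. Let $\cA^+_\pi$ (resp.\ $\cA^-_\pi$) be the $R$-span of the restrictions to $M_\pi$ of the raising (resp.\ lowering) words whose weight lies in $\ker\pi$. The empty word is allowed.

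\begin{lem} We have $\cA_\pi=\cA_\pi^-\cA^0\cA^+_\pi=\cA_\pi^+\cA^0\cA^-_\pi$. A product of $n$ root operators and elements of $\cA^0$, of weight in $\ker\pi$, can be put in either form using at most $n$ root operators in each term.
\end{lem}

\begin{proof}
Use induction on $n$. Let $e_+$ and $-e_-$ be the total weights of the raising and lowering letters, so that $\pi(e_+)=\pi(e_-)$. By \eqref{relations}, modulo shorter products we may move all raising letters to the right, or all lowering letters to the right. If $\pi(e_+)>0$, the first expression vanishes on $M_\pi$. If $\pi(e_+)<0$, the second does. If $\pi(e_+)=0$, they have the two required forms.
\end{proof}

\subsection{Proof of Proposition \ref{faces}(i), (ii)}\label{cyclic}
Take $R=\C$ and $M=L$. Then $\cA=\End L$, so $\cA_\pi=\End L_\pi$. Let $\mu$ have maximal height among the $\ell$-weights of $L_\pi$, and let $v\in L_\mu$ be an eigenvector for $\cA^0$. Lemma \ref{straighten} gives $L_\pi=\cA^-_\pi v$. This proves (i) for tops. It also shows that every non-zero vector of $L_{\mu-e}\subset L_\pi$ is sent to a non-zero multiple of $v$ by some raising word.

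Suppose that $L$ and $L'$ have the same top $\mu$, and take $M=L\oplus L'$. By the lemma, $p_\mu\cA p_\mu=\cA^0p_\mu$, which is a local ring. If $L\not\cong L'$, then $\cA=\End L\times\End L'$ and $p_\mu\cA p_\mu=\C\times\C$. So $L\cong L'$. Bottoms are treated in the same way.

\subsection{Proof of Proposition \ref{faces}(iii)}
Clearly $\Pi(km)\subset k\Pi(m)$, and it suffices to prove equality when $k=p$ is prime. We use the standard Frobenius splitting of a torus, as is done for cluster algebras in \cite{BMRS}. Let $\varphi$ be the linear endomorphism of the group ring $\mathbb F_p[\cP]$ which sends $\mathrm e^{p\nu}$ to $\mathrm e^\nu$ and kills all other monomials. Then $\varphi(f^pg)=f\varphi(g)$.

Call $\nu$ \emph{$i$-dominant} if $\nu_{i,a}\ge0$ for all $a$. Let $K_i\subset\mathbb F_p[\cP]$ be spanned by the elements
\[
E_i(\nu)=\mathrm e^\nu\prod_a\big(1+\mathrm e^{-\alpha_{i,aq_i}}\big)^{\nu_{i,a}},\qquad\nu\text{ $i$-dominant}.
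\]
Every $q$-character reduces to an element of $\bigcap_iK_i$ \cite{FM}. Conversely, the monomials of maximal height in a non-zero element of $\bigcap_iK_i$ are dominant. By repeated subtraction, $\bigcap_iK_i$ is therefore spanned by the $\chi(L(m'))$.

We check that $\varphi(K_i)\subset K_i$. Write $\nu_{i,a}=pu_a+r_a$ with $0\le r_a<p$. Then
\[
\varphi(E_i(\nu))=\prod_a\big(1+\mathrm e^{-\alpha_{i,aq_i}}\big)^{u_a}\;\varphi\Big(\mathrm e^\nu\prod_a\big(1+\mathrm e^{-\alpha_{i,aq_i}}\big)^{r_a}\Big).
\]
The exponents inside $\varphi$ are $\nu-\sum j_a\alpha_{i,aq_i}$ with $0\le j_a\le r_a$. The $(i,a)$-coordinate of such an exponent is $pu_a+(r_a-j_a-j_{aq_i^{-2}})$, and the bracket lies strictly between $-p$ and $p$. So if the exponent equals $p\nu'$, then $\nu'_{i,a}=u_a$ for all $a$. Hence $\varphi(E_i(\nu))$ is a combination of elements $E_i(\nu')$.

We can thus write $\varphi(\chi(L(pm)))=\sum c_{m'}\chi(L(m'))$, and $c_m=1$ by comparing heights. Let $h$ be a real linear form which separates all the $\ell$-weights involved. By (i) and (ii) for the direction $h$, the $h$-maximal monomials of the $\chi(L(m'))$ are distinct and have coefficient one. The largest of those with $c_{m'}\neq0$ cannot cancel. Therefore $p\max_{\Pi(m)}h\le\max_{\Pi(pm)}h$. Such forms $h$ are dense, so $p\Pi(m)\subset\Pi(pm)$.\qed

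\section{Drinfeld tensor products and proof of Proposition \ref{products}}\label{secdrinfeld}

\subsection{}\label{drinfeld}
On an object of $\cF$, the two Cartan currents at the node $i$ are expansions of one rational function $\psi_i(\zeta)$; see \cite{GTL}. Its eigenvalue on the $\ell$-weight $\nu$ is
\[
\psi_i^\nu(\zeta)=\prod_a\Big(q_i\,\frac{\zeta-aq_i^{-1}}{\zeta-aq_i}\Big)^{\nu_{i,a}},
\]
and it satisfies
\begin{equation}\label{theta}
\psi_i(\xi)\,x_j^\pm(g)=x_j^\pm(g\,\theta^{\pm1})\,\psi_i(\xi),\qquad\theta=\frac{q^{b_{ij}}\xi-\zeta}{\xi-q^{b_{ij}}\zeta}.
\end{equation}
For $\alpha=\alpha_{i,a}$ put $\psi_\alpha(t)=\psi_i(a(1+t))$. Then
\begin{equation}\label{local}
\psi^\nu_\alpha(t)=c_\alpha(\nu)\,t^{-\la\nu,\alpha\ra}\exp\Big(\sum_{k\ge1}l_{\alpha,k}(\nu)t^k\Big),
\end{equation}
where $c_\alpha:\cP\to\C^\times$ and $l_{\alpha,k}:\cP\to\C$ are homomorphisms.

Let $\cK=\C((s))$ and $u=1+s$. The deformed Drinfeld coproduct of Hernandez \cite{H07} makes $B\otimes V\otimes\cK$ a $U$-module, in which the spectral parameter of $V$ is multiplied by $u$. We use the formulas of \cite[Section 2.2]{GTL}, written in the local variable $t$. Put $t^+=ut+s$ and $t^-=(t-s)/u$. Then $\psi_i(\zeta)$ acts as $\psi_i(\zeta)\otimes\psi_i(\zeta/u)$, and the root operators act by
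\begin{equation}\label{coproduct}
\begin{aligned}
x^+_\alpha(g)&\mapsto x^+_\alpha(g)\otimes1+\psi_\alpha(t^+)\otimes x^+_\alpha(g(t^+)),\\
x^-_\alpha(g)&\mapsto x^-_\alpha(g)\otimes\psi_\alpha(t^-)+1\otimes x^-_\alpha(g(t^+)).
\end{aligned}
\end{equation}
Here $\psi_\alpha(t^\pm)$ is expanded in powers of $t$, with coefficients meromorphic in $s$. These powers of $t$ are absorbed into the argument of the root operator on the other factor.

The image of $U\otimes\cO$ is finite over $\cO$. Indeed, $x_i^\pm(g)=0$ when $g$ is divisible by a suitable product of factors $(\zeta-a)(\zeta-ua)$. The Cartan generators preserve $B\otimes V\otimes\cO$, and long raising or lowering words vanish. So there is a $U$-stable lattice $M\supset B\otimes V\otimes\cO$, and Section \ref{secfaces} applies to it. We have
\[
M_\gamma\otimes\cK=\bigoplus_{\beta+\nu=\gamma}B_\beta\otimes V_\nu\otimes\cK .
\]
Hence $M/sM$ has the same composition factors as $B\otimes V$, and $M_\pi\otimes\cK=B_\pi\otimes V_\pi\otimes\cK$.

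\subsection{}\label{bound}
Let $B,V$ be simple. Fix non-zero vectors $v\in B_\mu$ and $w\in V_{\nu^\circ}$, where $\mu=\tp B$ and $\nu^\circ=\bt V$.

A word acts by \eqref{coproduct} as a sum over the ways of distributing its letters between the factors. Suppose that its weight is in $\ker\pi$. Then a term can be non-zero on $B_\pi\otimes V_\pi$ only if both subwords have weight in $\ker\pi$. Consequently:
\begin{enumerate}
\item[(a)] on $v\otimes V_\pi$, a word in $\cA_\pi^+$ acts on $V$ alone, with $x^+_\alpha(g)$ replaced by $x^+_\alpha(g(t^+)\psi^\mu_\alpha(t^+))$;
\item[(b)] on $B_\pi\otimes w$, a word in $\cA_\pi^-$ acts on $B$ alone, with $x^-_\alpha(g)$ replaced by $x^-_\alpha(g(t)\psi^{\nu^\circ}_\alpha(t^-))$.
\end{enumerate}
Let $P$ be the projection onto $v\otimes V_\pi\otimes\cK$ along the other $\ell$-weight spaces of $B$.

\begin{lem} There is $\kappa_V$, depending only on $V$, with the following property. Let $a^-\in\cA^-_\pi$ and $a^0\in\cA^0$, and let $a^+\in\cA^+_\pi$ have weight $e$. Then, in a basis of $V_\pi$, the entries of $Pa^-a^0a^+P$ have order at least $-\la\mu,e\ra-\kappa_V$ in $s$.
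\end{lem}

\begin{proof}
The operators $Pa^-P$ and $Pa^0P$ have entries in $\cO$. By \eqref{local}, the coefficient of $t^k$ in $\psi^\mu_\alpha(t^+)$ has order at least $-\la\mu,\alpha\ra-k$. On $V$ we have $x^+_\alpha(t^k)=0$ for large $k$, and non-zero raising words have bounded length. Now apply (a).
\end{proof}

\subsection{Proof of Proposition \ref{products}(i)}
For $a\in\cA_\pi$ let $c(a)\in\cK$ be its diagonal entry at $v\otimes w$. By Lemmas \ref{straighten} and \ref{bound}, $c(a)$ has order at least $-\max_\nu\la\mu,\nu-\nu^\circ\ra-\kappa_V$.

Let $\beta$ be an $\ell$-weight of $B_\pi$. By Section \ref{cyclic} there are a word $a^-=\prod_jx^-_{\alpha_j}(t^{k_j})$ of weight $\beta-\mu$ and a raising word $a^+$ of weight $\mu-\beta$ such that $a^+a^-v\ne0$ in $B$. Keeping $a^+$ and the $\alpha_j$ fixed, choose $\sum k_j$ maximal. In (b), only the values of the series $\psi^{\nu^\circ}_{\alpha_j}(t^-)$ at $t=0$ then contribute to $c(a^+a^-)$. So this entry has order exactly $-\la\nu^\circ,\mu-\beta\ra$. Hence
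\[
\max_{\beta\in F(B)}\la\nu^\circ,\mu-\beta\ra\le\max_{\nu\in F(V)}\la\mu,\nu-\nu^\circ\ra+\kappa_V.
\]
Replace $B=L(m)$ by $L(km)$. By Proposition \ref{faces}(iii) both maxima are multiplied by $k$, so $\kappa_V$ may be removed.

The opposite inequality is symmetric. The decomposition $\cA_\pi^+\cA^0\cA_\pi^-$ and (b) bound the order of $c(a)$, with a constant depending only on $B$. Raising words in the letters $x_\alpha^+((t^-)^{k})$ and (a) realize each order $-\la\mu,\nu-\nu^\circ\ra$. One then dilates $V$.

\subsection{Proof of Proposition \ref{products}(ii)}
Let $T$ be the set of tops of the $\pi$-factors $L$ of $B\otimes V$. The simple $\cA_\pi$-modules are the corresponding spaces $L_\pi$. Let $\gamma\notin T$ be an $\ell$-weight of $M_\pi$, and let $J$ be the ideal of $\cA_\pi$ generated by the $p_{\gamma'}$ with $\Ht\gamma'>\Ht\gamma$. The idempotent $p_\gamma$ kills every simple $\cA_\pi/J$-module, so $p_\gamma\in J$. By Lemma \ref{straighten}, $J$ is the sum of the spaces $\cA^-_\pi p_{\gamma'}\cA^0\cA^+_\pi$ with $\Ht\gamma'>\Ht\gamma$. Descending induction on height now gives
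\[
p_\gamma\in\sum_{\tau\in T}\cA^-_\pi\,p_\tau\,\cA^0\cA^+_\pi\qquad\text{for every $\ell$-weight $\gamma$ of }M_\pi.
\]
Take $\gamma=\mu+\nu$. In the term indexed by $\tau$ we may assume that the raising factor has weight $\tau-\gamma$. Since $Pp_\gamma P$ is the identity on $v\otimes V_\nu$, some term $Pa^-p_\tau a^0a^+P$ has an entry of order at most zero. Then $\nu'=\tau-\mu$ is an $\ell$-weight of $V_\pi$, and Lemma \ref{bound} gives $\la\mu,\nu'-\nu\ra\ge-\kappa_V$.

\subsection{Proof of Proposition \ref{products}(iii)}
We have $L_\pi=\C l$ for a vector $l$ of $\ell$-weight $\mu+\nu^\circ$. Apply Section \ref{secfaces} to $M\oplus L$, with $s$ acting by zero on $L$, and put $x=(v\otimes w,l)$. The vector $v\otimes w$ is an eigenvector for $\cA^0$, and its eigenvalues reduce modulo $s$ to those of $l$. So $\cA^0x=\cO x$.

Non-empty words in $\cA_\pi^\pm$ kill $l$. The series inserted in (a) and (b) are invertible in $\cK[[t]]$. Hence $\cA^-_\pi x$ and $\cA^+_\pi x$ are free $\cO$-modules of ranks $\dim B_\pi$ and $\dim V_\pi$. Choose homogeneous elements $a_i^-$ and $a_j^+$ such that the $a_i^-x$ and the $a_j^+x$ are bases.

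The vectors $a_i^-a_j^+x$ span $\cA_\pi x$. To see this, use Lemma \ref{straighten} and induct on the number of root operators. For a lowering word $a^-$ we have, modulo shorter terms,
\[
a^-a_j^+x\equiv a_j^+a^-x=\sum_ic_i\,a_j^+a_i^-x\equiv\sum_ic_i\,a_i^-a_j^+x,\qquad c_i\in\cO.
\]
Thus $\cA_\pi x$ is generated over $\cO$ by $d=\dim B_\pi\dim V_\pi$ elements.

Its projection $\cA_\pi(v\otimes w)$ has rank $d$. Indeed, its $\cK$-span contains $v\otimes V_\pi$ by (a). Now apply lowering words. Modulo terms of greater height in $B$, all their letters act on $B$, and the inserted series are triangular and invertible in a suitable basis of $V_\pi$. By induction the span is all of $B_\pi\otimes V_\pi\otimes\cK$.

The projection $\cA_\pi x\to\cA_\pi(v\otimes w)$ is therefore an isomorphism. So $L_\pi$ is a quotient of an $\cA_\pi$-stable lattice in $M_\pi\otimes\cK$. It is then a composition factor of $M_\pi/sM_\pi$, and so $L$ is a composition factor of $M/sM$.\qed

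\section{Central faces}\label{seccentral}

In this section $\pi$ need not be rational, and $\cS\subset\Sigma$ is non-empty, closed and central. Let $E$ be the span of its tops and $\cC\subset E$ the closed cone they generate. Call $b\in\cS$ \emph{interior} if $\tp b$ lies in the interior of $\cC$. Every rational point of that interior has a positive multiple which is a top.

\subsection{}\label{polynomial}
For $b\in\cS$ with top $\mu$ and for $e\in\Lambda\cap\cQ^+$, let $f_\mu(e)$ be the multiplicity of $\mu-e$ in $b$.

\begin{lem} For each $e$ there is a finite matrix of polynomial functions on $E$ whose rank at every top $\mu$ is $f_\mu(e)$.
\end{lem}

\begin{proof}
Put $k=\Ht e$, and write $e=\alpha_1+\cdots+\alpha_k=\alpha_{k+1}+\cdots+\alpha_{2k}$ as an ordered sum of simple $\ell$-roots in two ways. Put $c_e=\prod_{j\le k}c_{\alpha_j}$. Let $v$ be a vector of weight $\mu$ in $b$. Define a linear form $Q_\mu$ on $\C[[t_1,\dots,t_{2k}]]$, vanishing on series of large order, by
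\[
Q_\mu\big(g_1(t_1)\cdots g_{2k}(t_{2k})\big)\,v=c_e(\mu)^{-1}\,x^+_{\alpha_1}(g_1)\cdots x^+_{\alpha_k}(g_k)\,x^-_{\alpha_{k+1}}(g_{k+1})\cdots x^-_{\alpha_{2k}}(g_{2k})\,v.
\]
We suppress the orderings from the notation. By Section \ref{cyclic}, $f_\mu(e)$ is the rank of the resulting pairing between raising and lowering words. It suffices to prove two statements:
\begin{enumerate}
\item[(A)] there is $K(e)$, independent of $\mu$, such that $Q_\mu(G)=0$ when $G$ has order greater than $K(e)$;
\item[(B)] for each $G$, the number $Q_\mu(G)$ is a polynomial in $\mu$.
\end{enumerate}
It is enough to prove them on each monoid generated by finitely many tops $\nu_1,\dots,\nu_l$ spanning $E$. Such a monoid is Zariski dense, so the polynomials, and hence $K(e)$, do not change when it is enlarged. We use induction on $k$, the case $k=0$ being trivial. For $k>0$ we set $Q_0=0$.

Let $\mu,\nu$ be tops and form the Drinfeld product of the corresponding modules. The space $M_{\mu+\nu}$ has rank one. The word above acts on it by an element of $\cO$ whose constant term is $c_e(\mu+\nu)Q_{\mu+\nu}(G)$. Expand by \eqref{coproduct}, and move the operators $\psi$ to the right using \eqref{theta}. We obtain
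\begin{equation}\label{recursion}
Q_{\mu+\nu}(G)=\text{coefficient of $s^0$ in }\sum_J(Q_\mu\otimes Q_\nu)(G_J\,\Phi_J\,\Theta_J).
\end{equation}
Here $J$ is the set of letters acting on the first factor. In a non-zero term its raising and lowering letters have weights $\pm e_1$, and both $e_1$ and $e_2=e-e_1$ lie in $\Lambda$. The series $G_J$ is obtained from $G$ by replacing $t_j$ with $t_j^+$ for $j\notin J$. The series $\Theta_J$ is a product of at most $2k^2$ factors $\theta^{\pm1}$; it does not depend on $\mu,\nu$, and equals $1$ if $e_1$ or $e_2$ is zero. Finally
\[
\Phi_J=c_{e_2}(\mu)^{-1}c_{e_1}(\nu)^{-1}\prod_{j\le k,\ j\notin J}\psi^\mu_{\alpha_j}(t_j^+)\prod_{j>k,\ j\in J}\psi^\nu_{\alpha_j}(t_j^-).
\]

Give $s$ and the $t_j$ degree one. The monomials of $\Theta_J$ have degree at least $-2k^2$. Centrality gives $\la\mu,e_2\ra=\la\nu,e_1\ra=0$. So by \eqref{local} the monomials of $\Phi_J$ have non-negative degree, and their coefficients are polynomials in $(\mu,\nu)$. The term of \eqref{recursion} with $e_2=0$ is $Q_\mu(Gg_\nu)$, where $g_\nu$ is a power series with constant term $1$ depending only on $\nu$.

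Choose $K(e)$ valid for $\nu_1,\dots,\nu_l$ and at least $K(e_1)+K(e_2)+2k^2$ for all proper splittings of $e$ in $\Lambda\cap\cQ^+$. Then (A) follows from \eqref{recursion} with $\nu=\nu_j$, by induction on the number of summands of $\mu$.

So the $Q_\mu$ lie in one finite-dimensional space, and \eqref{recursion} takes the form
\[
Q_{\mu+\nu_j}=U_jQ_\mu+R_j(\mu).
\]
The operator $U_j$ is unipotent, and $R_j$ is polynomial by the induction on $k$. Solving these recursions one variable at a time shows that $Q_{\sum n_j\nu_j}$ is a polynomial in $(n_1,\dots,n_l)$. It depends only on $\sum n_j\nu_j$, so it is a polynomial on $E$. This proves (B).
\end{proof}

\subsection{}\label{steps}
We deduce a generic form of the Brauer--Klimyk rule.

\begin{lem} Let $V\in\cS$. There is a non-zero polynomial $\wp$ on $E$ with the following property. If $b\in\cS$ has top $\mu$ and $\wp(\mu)\ne0$, then for every weight $\nu$ of $V_\pi$ the sum $\mu+\nu$ is the top of a $\pi$-factor of $b\otimes V$. In particular, the group generated by the tops contains all weights of $V_\pi$.
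\end{lem}

\begin{proof}
Write $f_\mu=\sum_ef_\mu(e)y^e$, and let $\Delta$ be the series formed by the generic ranks in Lemma \ref{polynomial}. Put $\mu'=\tp V$. We have
\begin{equation}\label{charproduct}
f_\mu f_{\mu'}=\sum_en_e\,y^ef_{\mu+\mu'-e},
\end{equation}
where $n_e$ is the multiplicity of the $\pi$-factor with top $\mu+\mu'-e$. Work modulo the terms of height greater than all those in $f_{\mu'}$. For $\mu$ outside a hypersurface, $f_\mu$ and the finitely many relevant $f_{\mu+\mu'-e}$ are congruent to $\Delta$. Cancelling $\Delta$ gives $n_e=f_{\mu'}(e)$ in this range.
\end{proof}

Both lemmas also hold for bottoms, with the same proofs after exchanging raising and lowering words.

\subsection{Edges}\label{edges}
For the rest of the section assume that $\dim\Lambda=1$ and that some $F(b)$, $b\in\cS$, is not a point. Let $e\in\cQ^+$ generate $\Lambda\cap\cQ$, and define $\ell(b)\ge0$ by $\bt b=\tp b-\ell(b)e$. By Lemma \ref{steps} we have $e\in E$. By Lemma \ref{polynomial} we have $\ell(b)>0$ whenever $\tp b$ lies outside a certain hypersurface.

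As a function of the top, $\ell$ is subadditive, and it is homogeneous by Proposition \ref{faces}. It therefore extends to a continuous convex function on the interior of $\cC$.

\begin{lem} Suppose that $\dim E=2$. For interior $b$ we have
$\ \ell(b)=2\max\{t:\tp b-te\in\cC\}$.
\end{lem}

\begin{proof}
Choose rational coordinates on $E$ in which $e=(0,1)$ and the first coordinate is the level. We say that $(N,Nj)$ has \emph{slope} $j$. The slopes of the tops are the rational points of a bounded interval with endpoints $c<c'$. The slopes of the bottoms are likewise the rational points of an interval.

{\bf Step 1.} By Proposition \ref{faces}, the slope of $\bt b$ is a function $\beta(j)$ of the slope $j$ of $\tp b$, and $\beta$ is a bijection between these two sets. It is concave, and similarly its inverse is convex. Both are therefore continuous in the interior. Hence $\beta$ is strictly monotone on $(c,c')$, since a fold would make the inverse discontinuous.

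By Lemma \ref{steps}, the tops and the bottoms generate the same lattice. A semigroup contains all points of large level in the group it generates, within any closed cone lying in the interior of its own cone \cite[Theorem 1.6]{KK}. Counting elements of level at most $N$, we see that $\beta$ preserves lengths of intervals. So $\beta(j)=\pm j+\text{constant}$ on $(c,c')$.

By Lemma \ref{steps}, some product of two interior elements has an interior $\pi$-factor whose top is below the sum of the two tops. If the sign were $+$, its bottom would be below the sum of the two bottoms, which is impossible. So $\beta(j)=2c_0-j$, and $c_0\le c$ because $\beta(j)\le j$. We must show that $c_0=c$.

{\bf Step 2.} Call $N(j-c)$ the \emph{excess} of $(N,Nj)$. Tops have non-negative excess. We show that $c$ is rational and that infinitely many tops have the same excess.

Fix an interior $V$. Its bottom $\nu$ has negative excess. Let $Y$ be the zero set of the polynomial of Lemma \ref{steps}. If $\mu\notin Y$ is a top, then so is $\mu+\nu$. Fix a small $\epsilon>0$. The tops of level at most $N$ and slope in $[c+\epsilon/2,c+\epsilon]$ number at least a constant times $N^2$. They therefore meet at least a constant times $N$ lines parallel to $\nu$. On each line, repeated addition of $\nu$ must reach $Y$ within $O(N)$ steps, since the excess stays non-negative. So $Y$ contains at least a constant times $N$ tops of level $O(N)$ and slope in $[c,c+\epsilon]$.

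An irreducible plane curve of degree at least two has $o(N)$ lattice points in a box of size $N$ \cite{BP}. Hence some line contained in $Y$ has infinitely many of these tops, and its direction has slope in $[c,c+\epsilon]$. There are finitely many lines in $Y$, so for small $\epsilon$ this slope is $c$. Thus $c$ is rational, and the tops on this line have a common excess $k_0$.

{\bf Step 3.} The excesses of tops lie in a discrete subgroup of $\Q$. For a top $\mu$ of excess $k$ put $\tilde f_\mu=y^{-k}\sum_if_\mu(ie)y^i$. Apply Lemma \ref{polynomial} along the line of excess $k$. It gives a series $g_k\neq0$ such that $\tilde f_\mu$ tends to $g_k$ coefficientwise as $\mu$ tends to infinity along that line.

Let $\mu,\mu'$ be tops of excess $k_0$. By \eqref{charproduct}, $\tilde f_\mu\tilde f_{\mu'}$ is a combination of series $\tilde f_{\mu+\mu'-ie}$ whose excesses lie in $[0,2k_0]$. Fix $\mu$ and let $\mu'$ tend to infinity. The multiplicities are determined by finitely many coefficients, so they stabilize. We get
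\[
\tilde f_\mu\,g_{k_0}\in\operatorname{span}\{g_k:0\le k\le2k_0\}.
\]
So the Laurent polynomials $\tilde f_\mu$ of excess $k_0$ span a finite-dimensional space. Hence $\ell$ is bounded on the infinitely many tops of excess $k_0$.

If $k_0>0$, these tops are interior and $\ell=2N(j-c_0)\ge2N(c-c_0)$, which forces $c_0=c$. If $k_0=0$, then $\ell$ vanishes at slope $c$ by homogeneity. Convexity then gives $2(j-c_0)\to0$ as $j\to c$, so again $c_0=c$.
\end{proof}

\subsection{}\label{reflection}
We now allow $E$ to have any dimension. Let $\cC^\circ$ be the closed cone generated by the bottoms.

\begin{cor} The function $d(\mu)=\max\{t:\mu-te\in\cC\}$ is linear on the interior of $\cC$. The reflection $\sigma(\mu)=\mu-2d(\mu)e$ satisfies $\bt b=\sigma(\tp b)\ne\tp b$ for all interior $b$, and $\sigma\cC=\cC^\circ$. The same holds with tops and bottoms exchanged and $e$ replaced by $-e$.
\end{cor}

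\begin{proof}
Let $b$ be interior with $\ell(b)>0$. The elements of $\cS$ with top in the plane spanned by $\tp b$ and $e$ form a closed set, whose cone is the intersection of $\cC$ with this plane. So $\ell(b)=2d(\tp b)$ by Lemma \ref{edges}. By density and continuity, $\ell=2d$ on the interior of $\cC$. Since $\ell$ is convex and $d$ is concave, both are linear. Clearly $d(e)=1$ and $\sigma\cC\subset\cC^\circ$. The same argument for bottoms gives the inverse map and the opposite inclusion.
\end{proof}

\section{Proof of Proposition \ref{central}}\label{secweyl}

Put $\cS=\cS(b)$, and keep the notation $E$, $\cC$ and the term \emph{interior} from Section \ref{seccentral}. By Lemma \ref{steps}, $E$ contains all the faces $F(b')$, $b'\in\cS$. So $E=\Lambda+\R\tp b$ and $\la E,\Lambda\ra=0$. It follows that $\cS$ is closed and central for every refinement $(\pi,h)$, where $h$ is a linear form on $\Lambda$, extended arbitrarily.

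\subsection{}\label{charts}
Call $h\in\Lambda^*$ \emph{generic} if it vanishes on no rational line, and \emph{subgeneric} if it vanishes on exactly one. For generic $h$ let $v_h(b')$ be the vertex of $F(b')$ which maximizes $h$. Let $\cC_h$ be the closed cone generated by these vertices. Choose interior elements $b_1,\dots,b_n$ whose tops form a basis of $E$. The open maximal cones of the normal fan of $F(b_1)+\cdots+F(b_n)$ will be called \emph{chambers}.

\begin{lem} The map $v_h$ depends only on the chamber containing $h$. For each chamber there is $w\in GL(E)$ such that $\cC_h=w\cC$ and $v_h(b')=w(\tp b')$ for all interior $b'$. The normal fan of $F(b')$ is the same for all interior $b'$.
\end{lem}

\begin{proof}
Consider a chamber in which the vertices $v_h(b_i)$ form a basis of $E$. Suppose that $v_h(b')$ is not constant on it for some $b'\in\cS$. Then the chamber contains a subgeneric $h$ for which $F_{(\pi,h)}(b')$ is not a point. The product $b_1\otimes\cdots\otimes b_n$ has a unique $(\pi,h)$-factor. Its face is a point, and it is interior for $(\pi,h)$. This contradicts Corollary \ref{reflection}. So $v_h$ is constant on such a chamber.

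This applies to the chamber containing $\Ht$, where $v_h=\tp$ and $w=1$. Now cross a wall at a subgeneric point $h$. The vertices on its two sides are the two ends of the faces $F_{(\pi,h)}$. By Corollary \ref{reflection} they are related, on interior elements, by a reflection which carries one cone onto the other. In particular the vertices of the $b_i$ in the new chamber again form a basis. This proves the first two assertions by induction along a path of chambers. By the same corollary, the vertex of an interior element changes across every wall, which gives the last assertion.
\end{proof}

\subsection{}\label{group}
Let $W$ be the finite set of these maps $w$; it is in bijection with the chambers. An interior element with top $\mu$ has face $\conv W\mu$. Let $K_w\subset\Lambda$ be the cone such that the tangent cone of this polytope at $w\mu$ is $-K_w$. It does not depend on $\mu$. Let $e_1,\dots,e_l$ span the extreme rays of $K=K_1$. For $\mu$ in the interior of $\cC$ put
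\[
d_i(\mu)=\max\{t:\mu-te_i\in\cC\}.
\]
By Corollary \ref{reflection}, $d_i$ is linear and $s_i(\mu)=\mu-2d_i(\mu)e_i$ is a reflection.

\begin{lem} The set $W$ is the group generated by $s_1,\dots,s_l$.
\end{lem}

\begin{proof}
We first show that $K_w=wK$. Let $b'$ be interior, and let $\mu$ be its top divided by its level. Let $e$ span an extreme ray of $K_w$, and choose a subgeneric $h$ which exposes the corresponding edge of $F(b')$. Apply Lemma \ref{steps}, for tops or for bottoms, to the $(\pi,h)$-factors of the tensor powers of $b'$. It gives such a factor $b''$ for which the vertex of $\bar F(b'')$ in the chamber of $w$ is $w\mu-te$, with $t>0$. Taking sums with powers of $b'$, we can make $t$ arbitrarily small.

For small $t$ this vertex lies in the interior of $w\cC$. By Lemma \ref{charts} and Proposition \ref{faces}(ii), $b''$ is then interior and $\bar F(b'')=\conv W(\mu-tw^{-1}e)$. Since $\bar F(b'')\subset\bar F(b')$, we get $w'w^{-1}e\in K_{w'}$ for every $w'\in W$. So $w^{-1}K_w$ is independent of $w$, as claimed.

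The edges at $w\mu$ thus have directions $-we_i$. By Corollary \ref{reflection} and the equality $\cC_h=w\cC$, the other end of the $i$-th edge is $w\mu-2d_i(\mu)we_i=ws_i\mu$. So the neighbors of $w$ are the $ws_i$. The graph of a polytope is connected, and the lemma follows.
\end{proof}

\subsection{}
Choose a rational $W$-invariant inner product on $E$. Then $d_i(\mu)=(\mu,e_i)/(e_i,e_i)$. Fix a rational point $\mu$ of level one in the interior of $\cC$, and let $z$ be the average of its $W$-orbit. Then $z$ is orthogonal to $\Lambda$. It lies in the interior of $\conv W\mu$, so $\mu-z$ lies in the interior of $K$.

Suppose that $\delta\in\Lambda$ is small and that $(\delta,e_i)>0$ for all $i$. We claim that $z+\delta$ lies in the interior of $\cC$. Indeed, $\mu-(z+\delta)\in K$, and all the $d_i$ are positive on the segment from $\mu$ to $z+\delta$. Approximate this segment by a path with the same endpoints made of short steps in the directions $-e_i$. By the definition of $d_i$, every step stays in the interior of $\cC$.

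If $\delta$ is also rational, there is therefore an interior $b'\in\cS$ with
\[
\bar F(b')=z+\conv W\delta.
\]
Letting $\delta$ tend to zero proves part (i) of the proposition.

For part (ii), let $\rho\in\Lambda$ represent the form $\Ht$, so that $(\rho,e_i)>0$ for all $i$. Take $\delta=\epsilon\rho$ with $\epsilon>0$ small and rational, and let $b'$ be the corresponding element. The vertices $z+w\delta$ of $\bar F(b')$ are distinct, so $\delta$ has trivial stabilizer in $W$. Let $\delta'$ maximize $(\rho,\cdot\,)$ on the orbit of $-\delta$. Then $(\delta',e_i)\ge0$ for all $i$, and equality is impossible because the stabilizer is trivial. So there is $b''\in\cS$ with $\bar F(b'')=z+\conv W\delta'$.

The orbit $W\delta'$ lies on the sphere of radius $|\delta|$ in $\Lambda$. It contains $-\delta$, the point of least height on that sphere. Hence the bottom of $\bar F(b'')$ is $z-\delta$, while the top of $\bar F(b')$ is $z+\delta$. Replacing $b'$ and $b''$ by powers of the same level $N$, we obtain $\tp b'+\bt b''=2Nz$. This completes the proof of Proposition \ref{central}.\qed

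\begin{thebibliography}{99}

\bibitem{BMRS} A.~Benito, G.~Muller, J.~Rajchgot and K.~E.~Smith, {\em Singularities of locally acyclic cluster algebras}, Algebra Number Theory {\bf 9} (2015), 913--936.

\bibitem{BP} E.~Bombieri and J.~Pila, {\em The number of integral points on arcs and ovals}, Duke Math. J. {\bf 59} (1989), 337--357.

\bibitem{BC} M.~Brito and V.~Chari, {\em Tensor products and $q$-characters of HL-modules and monoidal categorifications}, J. \'Ec. polytech. Math. {\bf 6} (2019), 581--619.

\bibitem{CP} V.~Chari and A.~Pressley, {\em Quantum affine algebras and their representations}, in Representations of groups (Banff, 1994), CMS Conf. Proc. {\bf 16} (1995), 59--78.

\bibitem{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, {\em Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem{El} A.~G.~Elashvili, {\em Invariant algebras}, Adv. Soviet Math. {\bf 8} (1992), 57--64.

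\bibitem{Fei} J.~Fei, {\em Tropical $F$-polynomials and general presentations}, J. Lond. Math. Soc. {\bf 107} (2023), 2079--2120.

\bibitem{FH} E.~Frenkel and D.~Hernandez, {\em Extremal monomial property of $q$-characters and polynomiality of the $X$-series}, arXiv:2504.00260.

\bibitem{FM} E.~Frenkel and E.~Mukhin, {\em Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. {\bf 216} (2001), 23--57.

\bibitem{FR} E.~Frenkel and N.~Reshetikhin, {\em The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. {\bf 248} (1999), 163--205.

\bibitem{FMM} J.~B.~Fr\'ias-Medina and T.~Magee, {\em Fundamentals of broken line convex geometry}, arXiv:2407.02427.

\bibitem{GTL} S.~Gautam and V.~Toledano Laredo, {\em Meromorphic tensor equivalence for Yangians and quantum loop algebras}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 125} (2017), 267--337; arXiv:1403.5251.

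\bibitem{HKLP} I.~Habib, D.~Kus, J.-R.~Li and T.~Prze\'zdziecki, {\em Newton polytopes and prime modules of quantum affine algebras}, arXiv:2612.01476.

\bibitem{H07} D.~Hernandez, {\em Drinfeld coproduct, quantum fusion tensor category and applications}, Proc. Lond. Math. Soc. {\bf 95} (2007), 567--608.

\bibitem{H10} D.~Hernandez, {\em Simple tensor products}, Invent. Math. {\bf 181} (2010), 649--675.

\bibitem{HL1} D.~Hernandez and B.~Leclerc, {\em Cluster algebras and quantum affine algebras}, Duke Math. J. {\bf 154} (2010), 265--341.

\bibitem{HL2} D.~Hernandez and B.~Leclerc, {\em Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. {\bf 701} (2015), 77--126.

\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, {\em Simplicity of heads and socles of tensor products}, Compos. Math. {\bf 151} (2015), 377--396.

\bibitem{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, {\em Monoidal categorification and quantum affine algebras II}, Invent. Math. {\bf 236} (2024), 837--924.

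\bibitem{KK} K.~Kaveh and A.~G.~Khovanskii, {\em Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. {\bf 176} (2012), 925--978.

\bibitem{Kl} A.~Klyachko, {\em Stable bundles, representation theory and Hermitian operators}, Selecta Math. {\bf 4} (1998), 419--445.

\bibitem{KT} A.~Knutson and T.~Tao, {\em The honeycomb model of $GL_n(\C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

\bibitem{LM} E.~Lapid and A.~M\'inguez, {\em Conjectures and results about parabolic induction of representations of $GL_n(F)$}, Invent. Math. {\bf 222} (2020), 695--747.

\bibitem{Le} B.~Leclerc, {\em Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups {\bf 8} (2003), 95--104.

\bibitem{LNT} B.~Leclerc, M.~Nazarov and J.-Y.~Thibon, {\em Induced representations of affine Hecke algebras and canonical bases of quantum groups}, in Studies in memory of Issai Schur, Progr. Math. {\bf 210} (2003), 115--153.

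\bibitem{Na} H.~Nakajima, {\em Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. {\bf 160} (2004), 1057--1097.

\bibitem{Ne} A.~Negu\c t, {\em Extremal monomials of $q$-characters}, arXiv:2510.08103.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, {\em Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. {\bf 85} (1967), 383--429.

\bibitem{Yo} C.~Young, {\em Quantum loop algebras and $\ell$-root operators}, Transform. Groups {\bf 20} (2015), 1195--1226.

\end{thebibliography}
\end{document}
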